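\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\bL}{\overline{\mathcal L}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[A single coupling for monotone exclusion processes]
{A Single Coupling for Monotone Exclusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exclusion processes, monotonicity, attractiveness, couplings, discrepancies.}
\subjclass[2020]{Primary 60K35; Secondary 82C22.}

\begin{abstract}
Gobron and Saada characterized the monotone exclusion processes with
configuration dependent rates, and proved that these processes can be coupled
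so that the number of discrepancies never increases. Their proof builds a
coupling for ordered pairs of configurations, then composes two copies of it.
We obtain both theorems from one coupling, defined directly for all pairs by
correcting the basic coupling with three explicit rates. Its verification
consists in summing these rates. They are continuous, which also provides the
coupled process in infinite volume.
\end{abstract}

\maketitle

\section{Introduction}

An exclusion process describes particles that jump on a countable set $S$, with
at most one particle per site. In the simple exclusion process, the rate of a
jump from an occupied site to an empty one depends on these two sites only. Two
copies can then be run under the \emph{basic coupling}, in which they jump
together whenever they can. This coupling preserves the coordinatewise order and
never creates \emph{discrepancies}, that is, sites where the copies differ. Much
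of the ergodic theory of the model rests on these two facts
\cite{L76}, \cite[Chapter VIII]{L85}.

When the rates depend on the surrounding particles, as in Spitzer's processes
with speed change \cite{S}, both facts may fail. A jump allowed in the two
copies may be faster in one of them, and when that copy performs it alone, two
discrepancies appear. Liggett \cite{L77} gave sufficient conditions under which
another coupling preserves the order. Necessary and sufficient conditions were
found by Massey \cite{M} for chains on countable spaces, and by Gobron and Saada
\cite{GS10} and Borrello \cite{B} for systems of misanthrope type.

The case of general exclusion processes was settled in \cite{GS23}, by two
theorems: monotonicity is equivalent to two families of inequalities on the
rates, and it implies the existence of a coupling under which discrepancies do
not increase. The proof first treats ordered pairs, by enumerating four sets of
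sites and matching partial sums of the corresponding rates. For an arbitrary
pair $(\xi,\zeta)$, two copies of that coupling are composed through
$\xi\vee\zeta$. One must then show that the result is again a coupling, that it
again preserves the order, and that it does not increase discrepancies. Since
then, Gouet, L\'opez and Sanz \cite{GLS} have built order preserving couplings
for a wider class of systems, by solving several network flow problems on
ordered pairs. The criterion of \cite{GS23} has been applied to the directed
exclusion process in \cite{SSS}.

In this paper we prove both theorems of \cite{GS23} with one construction. We
keep the basic coupling and repair its only defect: the excess rate of a jump
allowed in both copies is paired with jumps of the slower copy that start or end
at a discrepancy. Such jumps are not allowed in the faster copy. Consequently
the repairs needed for the two copies never compete for the same jump, and can
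simply be added. No preliminary coupling of ordered pairs, enumeration of sites
or flow problem is needed. Preservation of the order is the special case where
all discrepancies have the same sign.

Several ingredients come from earlier work. The necessity argument is that of
\cite{M,GS23}, and we recall it for completeness. Comparison with $\xi\vee\zeta$
is used in \cite{GS23}, and is also the device by which Crandall and Tartar
\cite{CT} show that conservative order preserving maps are $L^1$ contractions.
Here it supplies just two inequalities between rates. Proportional sharing of
rates appears in a further coupling, built in \cite{GS23} to study invariant
measures. Our contribution is the direct repair of the basic coupling, in
Proposition~\ref{prop:H}.

Section~\ref{sec:model} presents the model and the two theorems, which are
proved in Section~\ref{sec:main}. Section~\ref{sec:app} gives examples. In
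\cite{GS23} a coupled process is specified by its generator; the passage from
our generator to a process is carried out in Section~\ref{sec:tech}.

\section{Model and Main Results}\label{sec:model}

Let $S=\Z^d$ and $\Omega=\{0,1\}^S$. We identify a configuration with its set of
occupied sites, so that $\xi\le\zeta$ means $\xi\subset\zeta$. A \emph{jump} is
an ordered pair $j=(x,y)$ of distinct sites, and $\eta^j$ is obtained from $\eta$
by exchanging the values at $x$ and $y$. Given rates $\Gamma_\eta(x,y)\ge0$, we
set, for cylinder functions $f$,
\begin{equation}\label{gen}
\cL f(\eta)=\sum_j c_\eta(j)\bigl[f(\eta^j)-f(\eta)\bigr],
\qquad c_\eta(x,y)=\eta(x)(1-\eta(y))\Gamma_\eta(x,y).
\end{equation}
The standing assumptions are those of \cite{GS23}. First, with
$q(j)=\sup_\eta\Gamma_\eta(j)$,
\begin{equation}\label{sum}
K:=\sup_{z\in S}\sum_{w\ne z}\bigl[q(z,w)+q(w,z)\bigr]<\infty .
\end{equation}
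Second, the process is well defined in the sense of \cite[Chapter I]{L85}: the
closure of $\cL$ in $C(\Omega)$ generates a Markov semigroup $T(t)$. In
particular $c_\eta(x,y)$ is continuous in $\eta$, since it equals
$\eta(x)(1-\eta(y))\cL g(\eta)$ for $g(\eta)=(1-\eta(x))\eta(y)$. We assume
neither finite range nor translation invariance.

\begin{definition}
The process is \emph{monotone} if $T(t)f$ is nondecreasing for every $t\ge0$ and
every nondecreasing $f\in C(\Omega)$.
\end{definition}

\begin{theorem}[Gobron and Saada]\label{thm:1}
The process is monotone if and only if, for all $\xi\le\zeta$,
\begin{align}
\sum_{x\in\xi}\bigl[\Gamma_\xi(x,y)-\Gamma_\zeta(x,y)\bigr]^+
&\le\sum_{u\in\zeta\setminus\xi}\Gamma_\zeta(u,y)
&&\text{for every }y\notin\zeta,\label{in}\\
\sum_{y\notin\zeta}\bigl[\Gamma_\zeta(x,y)-\Gamma_\xi(x,y)\bigr]^+
&\le\sum_{v\in\zeta\setminus\xi}\Gamma_\xi(x,v)
&&\text{for every }x\in\xi.\label{out}
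\end{align}
\end{theorem}

Every jump in these inequalities is allowed in the configuration concerned, so
$\Gamma$ may be replaced by $c$ in them.

\begin{definition}
The \emph{positive discrepancies} of $(\xi,\zeta)$ are the sites of
$\xi\setminus\zeta$, and the \emph{negative} ones are those of
$\zeta\setminus\xi$. Their numbers, possibly infinite, are $N^+$ and $N^-$, and
$N=N^++N^-$. A \emph{coupling generator} is an operator on cylinder functions
of $\Omega^2$, given by nonnegative transition rates, which acts as $\cL$ on
functions of either coordinate alone.
\end{definition}

The second theorem says that a monotone process is \emph{attractive}.

\begin{theorem}[Gobron and Saada]\label{thm:2}
If the process is monotone, there is a coupling generator $\bL$ none of whose
transitions increases the number of discrepancies of either sign on the sites it
modifies. From every initial pair there is a Markov process
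$(\xi_t,\zeta_t)_{t\ge0}$ solving the martingale problem for $\bL$, whose
coordinates are copies of the exclusion process, and such that almost surely:
\begin{itemize}
\item[(a)] if $\xi_0\le\zeta_0$, then $\xi_t\le\zeta_t$ for all $t$, and likewise
for the reverse order;
\item[(b)] $t\mapsto N(\xi_t,\zeta_t)$ is nonincreasing.
\end{itemize}
\end{theorem}

\section{Proofs of main theorems and coupling construction}\label{sec:main}

We first derive \eqref{in}--\eqref{out} from monotonicity. We then build the
coupling from these inequalities, and deduce both theorems.

\subsection{Necessary conditions}\label{sub:nec}

Suppose that the process is monotone, and let $\xi\le\zeta$. If $f$ is a
nondecreasing cylinder function with $f(\xi)=f(\zeta)$, differentiating
$T(t)f(\xi)\le T(t)f(\zeta)$ at $t=0$ gives $\cL f(\xi)\le\cL f(\zeta)$.

Take $y\notin\zeta$, a finite set $F\subset\xi$, and
$f(\eta)=\one\{F\cup\{y\}\subset\eta\}$. We get
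\[
\sum_{x\in\xi\setminus F}\Gamma_\xi(x,y)\le
\sum_{x\in\zeta\setminus F}\Gamma_\zeta(x,y).
\]
Letting $F$ increase to $\{x\in\xi:\Gamma_\xi(x,y)\le\Gamma_\zeta(x,y)\}$ yields
\eqref{in}, all sums being finite by \eqref{sum}. Next take $x\in\xi$, a finite
set $F\subset S\setminus\zeta$, and
$f(\eta)=\one\{\eta\cap(F\cup\{x\})\ne\emptyset\}$. We get
\[
\sum_{y\notin\zeta\cup F}\Gamma_\zeta(x,y)\le
\sum_{y\notin\xi\cup F}\Gamma_\xi(x,y).
\]
Letting $F$ increase to $\{y\notin\zeta:\Gamma_\zeta(x,y)\le\Gamma_\xi(x,y)\}$
yields \eqref{out}.\qed

\subsection{The coupling}

Let $(\xi,\zeta)$ be any pair of configurations, ordered or not. It partitions
$S$ into
\[
A=\xi\cap\zeta,\qquad B=S\setminus(\xi\cup\zeta),\qquad
D^+=\xi\setminus\zeta,\qquad D^-=\zeta\setminus\xi .
\]
The jumps allowed in both configurations are those of $A\times B$; we call them
\emph{shared}. Under the basic coupling, $\xi$ performs a shared jump alone at
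the excess rate $[c_\xi-c_\zeta]^+$. The next proposition finds a partner in
$\zeta$ for all of this excess.

\begin{proposition}\label{prop:H}
Under \eqref{in}--\eqref{out}, there are rates $H_{\xi,\zeta}(j;k)\ge0$ such that:
\begin{itemize}
\item[(i)] $H_{\xi,\zeta}(j;k)=0$ unless $j=(x,y)$ is shared, $k$ is not shared,
and $k\in(\{x\}\cup D^-)\times(\{y\}\cup D^+)$;
\item[(ii)] $\sum_k H_{\xi,\zeta}(j;k)=[c_\xi(j)-c_\zeta(j)]^+$ for every shared
jump $j$;
\item[(iii)] $\sum_j H_{\xi,\zeta}(j;k)\le c_\zeta(k)$ for every jump $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\omega=\xi\cup\zeta$, and put
\[
a=[c_\xi-c_\omega]^+,\quad b=[c_\omega-c_\zeta]^+,\quad
W(y)=\sum_{u\in D^-}c_\omega(u,y),\quad Z(x)=\sum_{v\in D^+}c_\zeta(x,v).
\]
Inequality \eqref{in} for $\xi\le\omega$ and inequality \eqref{out} for
$\zeta\le\omega$ give
\begin{equation}\label{key}
\sum_{x\in A}a(x,y)\le W(y)\quad(y\in B),\qquad
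\sum_{y\in B}b(x,y)\le Z(x)\quad(x\in A\cup D^-).
\end{equation}
Since $[c_\xi-c_\zeta]^+\le a+b$, we can write $[c_\xi-c_\zeta]^+=a'+b'$ with
$a'=a\wedge[c_\xi-c_\zeta]^+$ and $0\le b'\le b$. For $x\in A$, $y\in B$,
$u\in D^-$ and $v\in D^+$, define
\begin{equation}\label{H}
\begin{aligned}
H_{\xi,\zeta}(x,y;x,v)&=b'(x,y)\,\frac{c_\zeta(x,v)}{Z(x)},\\
H_{\xi,\zeta}(x,y;u,y)&=a'(x,y)\,\frac{c_\omega(u,y)\wedge c_\zeta(u,y)}{W(y)},\\
H_{\xi,\zeta}(x,y;u,v)&=a'(x,y)\,\frac{b(u,y)}{W(y)}\,\frac{c_\zeta(u,v)}{Z(u)}.
\end{aligned}
\end{equation}
All other values are zero, so (i) holds. We use the convention $0/0=0$. By
\eqref{key}, whenever a denominator vanishes, so does the factor $b'$, $a'$ or
$b$ that it shares out.

Summing the first line over $v$ gives $b'(x,y)$. Sum the third line over $v$ and
add the second. Since $b+c_\omega\wedge c_\zeta=c_\omega$, the result is
$a'(x,y)c_\omega(u,y)/W(y)$, whose sum over $u$ is $a'(x,y)$. This proves (ii).

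A given jump $k$ occurs in at most one line of \eqref{H}. By \eqref{key}, the sum
of the first line over $y$ is at most $c_\zeta(x,v)$, and the sum of the second
over $x$ is at most $c_\zeta(u,y)$. For the third, summing over $x$ and then over
$y$ gives
\[
\sum_{x\in A,\,y\in B}H_{\xi,\zeta}(x,y;u,v)
\le\sum_{y\in B}b(u,y)\,\frac{c_\zeta(u,v)}{Z(u)}\le c_\zeta(u,v).
\]
This proves (iii).
\end{proof}

Formulas \eqref{H} can be read as follows. An excess jump of $\xi$ is passed to
$\omega$, its departure site being moved into $D^-$ if necessary. It is then
passed to $\zeta$, its arrival site being moved into $D^+$ if necessary.

We now add this correction, and its mirror image, to the basic coupling:
\begin{equation}\label{G}
G(j;k)=\one_{\{j=k\}}\,\bigl(c_\xi(j)\wedge c_\zeta(j)\bigr)
+H_{\xi,\zeta}(j;k)+H_{\zeta,\xi}(k;j).
\end{equation}
The remaining rates are $r(j)=c_\xi(j)-\sum_kG(j;k)$ and
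$r'(k)=c_\zeta(k)-\sum_jG(j;k)$. We define
\begin{equation}\label{Lbar}
\begin{aligned}
\bL f(\xi,\zeta)={}&\sum_{j,k}G(j;k)\bigl[f(\xi^j,\zeta^k)-f(\xi,\zeta)\bigr]\\
&+\sum_j r(j)\bigl[f(\xi^j,\zeta)-f(\xi,\zeta)\bigr]
+\sum_k r'(k)\bigl[f(\xi,\zeta^k)-f(\xi,\zeta)\bigr].
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:gen}
Under \eqref{in}--\eqref{out}, $\bL$ is a coupling generator. Each of its
transitions either removes one discrepancy of each sign, or moves at most two
discrepancies without changing their signs.
\end{proposition}

\begin{proof}
The pairs $(\xi,\zeta)$ and $(\zeta,\xi)$ have the same shared jumps. If $j$ is
shared, the last term of \eqref{G} vanishes by (i), and (ii) gives
$\sum_kG(j;k)=c_\xi(j)$. If $j$ is not shared, only the last term is present, and
(iii) for $(\zeta,\xi)$ gives $\sum_kG(j;k)\le c_\xi(j)$. Thus $r$ is nonnegative
and vanishes on shared jumps. By symmetry the same holds for $r'$. The marginal
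rates are $c_\xi$ and $c_\zeta$ by the definition of $r$ and $r'$.

Up to exchanging the two copies, there are three kinds of transitions.
\begin{itemize}
\item Both copies make the same shared jump. The discrepancies do not change.
\item Only $\xi$ jumps, from $x$ to $y$. As this jump is not shared, it lies in
$D^+\times B$, $A\times D^-$ or $D^+\times D^-$. Respectively, a positive
discrepancy moves from $x$ to $y$, a negative one moves from $y$ to $x$, or the
discrepancies at $x$ and $y$ both disappear.
\item The copies make jumps $(x,y)$ and $(x',y')$ with
$H_{\xi,\zeta}(x,y;x',y')>0$. Then $\xi-\zeta$ changes by
$(\delta_{x'}-\delta_x)+(\delta_y-\delta_{y'})$. By (i), the first bracket is zero
or moves a negative discrepancy from $x'$ to $x$. The second is zero or moves a
positive discrepancy from $y'$ to $y$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

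The properties of the generator carry over to a process, by general arguments
given in Section~\ref{sec:tech}.

\begin{proposition}\label{prop:proc}
Under \eqref{in}--\eqref{out}, from every initial pair there is a Markov solution
of the martingale problem for $\bL$, whose coordinates are copies of the
exclusion process, and which satisfies \textup{(a)} and \textup{(b)} of
Theorem~\ref{thm:2}.
\end{proposition}

Assume \eqref{in}--\eqref{out}, and start this process from $\xi\le\zeta$. For
nondecreasing $f\in C(\Omega)$, property (a) gives
\[
T(t)f(\xi)=\mathbb E f(\xi_t)\le\mathbb E f(\zeta_t)=T(t)f(\zeta).
\]
Together with Subsection~\ref{sub:nec}, this proves Theorem~\ref{thm:1}. A
monotone process therefore satisfies \eqref{in}--\eqref{out}, and
Propositions~\ref{prop:gen} and~\ref{prop:proc} give Theorem~\ref{thm:2}.\qed

\begin{remark}
Suppose that \eqref{in}--\eqref{out} are strict whenever their right hand side is
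positive. The same is then true of \eqref{key}, so (iii) is strict whenever
$c_\zeta(k)>0$. Hence every jump of positive rate that starts or ends at a
discrepancy is performed alone at a positive rate. This is the property for
which a further coupling is built in \cite{GS23}, in the study of invariant
measures. We do not revisit that study.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Simple exclusion}
If $\Gamma_\eta$ does not depend on $\eta$, shared jumps have no excess rate. Then
$H=0$, and $\bL$ generates the basic coupling.

\subsection{A traffic model}
The range 2 traffic model of \cite{GS23} is the monotone process on $\Z$ with
rates
\[
\Gamma_\eta(x,x+1)=1,\qquad
\Gamma_\eta(x,x+2)=\alpha\eta(x+1)+\beta(1-\eta(x+1)),
\]
where $\alpha,\beta\in[0,1]$. Only a shared jump $(x,x+2)$ over a discrepancy can
have an excess rate. If $\alpha>\beta$, the excess of $\xi$ occurs when
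$x+1\in D^+$, and \eqref{H} reduces to
$H_{\xi,\zeta}(x,x+2;x,x+1)=\alpha-\beta$. If $\beta>\alpha$, it occurs when
$x+1\in D^-$, and \eqref{H} reduces to
$H_{\xi,\zeta}(x,x+2;x+1,x+2)=\beta-\alpha$.

\subsection{Coupled jumps with no common site}
The third line of \eqref{H} cannot be dispensed with. Fix four distinct sites
$x,y,u,v$, and let the only nonzero rates be
\begin{align*}
\Gamma_\eta(u,v)&=1,&\Gamma_\eta(u,y)&=\eta(v),\\
\Gamma_\eta(x,v)&=1-\eta(u),&\Gamma_\eta(x,y)&=(1-\eta(u))\eta(v).
\end{align*}
The left hand side of \eqref{in} can be positive only if
$u\in\zeta\setminus\xi$, and that of \eqref{out} only if
$v\in\zeta\setminus\xi$. In each case it is bounded by the corresponding term on
the right, so the process is monotone. The only jump of positive rate is $(x,y)$
in $\xi=\{x,v\}$, and $(u,v)$ in $\zeta=\{x,u\}$. The first, performed alone,
creates two discrepancies. Any coupling generator as in Theorem~\ref{thm:2} must
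therefore perform the two jumps together.

\section{Technical proofs}\label{sec:tech}

We use two standard facts on martingale problems.
\begin{itemize}
\item[(F1)] \cite[Chapter 4, Theorems 5.4 and 5.19]{EK}. Let $E$ be a compact
metric space. Let $\mathcal A$ be a linear operator with values in $C(E)$,
defined on a dense subalgebra of $C(E)$ containing the constants. Suppose that
$\mathcal A1=0$, and that $\mathcal Af(p)\le0$ whenever $f$ attains its maximum at
$p$. Then from each point of $E$ there is a c\`adl\`ag Markov process in $E$
solving the martingale problem for $\mathcal A$.
\item[(F2)] \cite[Chapter I, Theorem 5.2]{L85}. If the closure of $\cL$ generates
a Markov semigroup, the associated process is the only solution of the
martingale problem for $\cL$ with a given initial configuration.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:proc}]
\emph{Continuity.} The type ($A$, $B$, $D^+$ or $D^-$) of a given site is locally
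constant in $(\xi,\zeta)$. By \eqref{sum}, $W$ and $Z$ are uniformly convergent
sums of continuous functions. By \eqref{key}, each line of \eqref{H} is obtained
by applying once or twice the map $(s,t,w)\mapsto st/w$, which is continuous on
$\{0\le s,t\le w\}$. Hence each $G(j;k)$ is continuous.

Let $f$ be a cylinder function, and $J$ the set of jumps with an endpoint in the
finite set of sites on which $f$ depends. As in \cite{GS23}, we can rewrite
$\bL f$ as the sum of $\cL$ acting on the first coordinate, $\cL$ acting on the
second, and
\[
\sum_{j,k\in J}G(j;k)
\bigl[f(\xi^j,\zeta^k)-f(\xi^j,\zeta)-f(\xi,\zeta^k)+f(\xi,\zeta)\bigr].
\]
This series converges uniformly, because $\sum_kG(j;k)\le q(j)$,
$\sum_jG(j;k)\le q(k)$, and $q$ is summable on $J$. Thus $\bL f$ is continuous.

\smallskip
\emph{Existence and property} (a). The functions $N^\pm$ are lower
semicontinuous, so
\[
E=\bigl\{N^+\le N^+(\xi_0,\zeta_0),\ N^-\le N^-(\xi_0,\zeta_0)\bigr\}
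\subset\Omega^2
\]
is compact. By Proposition~\ref{prop:gen}, no transition leaves $E$. So $\bL$
induces an operator on the restrictions of cylinder functions to $E$, and this
operator satisfies the hypotheses of (F1). We obtain a Markov solution
$X_t=(\xi_t,\zeta_t)$ that stays in $E$. Its coordinates have the required law by
(F2). If $\xi_0\le\zeta_0$, then $N^+=0$ on $E$, and similarly for the reverse
order. This is (a).

\smallskip
\emph{Property} (b). For finite $\Lambda\subset S$, let $N_\Lambda$ count the
discrepancies in $\Lambda$. The transitions that modify a given site have total
rate at most $2K$. Fix an integer $m\ge0$.

Suppose first that $n=N(X_0)<\infty$, and let $f_\Lambda=\one\{N_\Lambda>m\}$. A
transition that changes the set of discrepancies modifies a site of that set, so
$|\bL f_\Lambda|\le2Kn$ on $E$. Since no transition increases $N$, dominated
convergence gives $\lim_{\Lambda\uparrow S}\bL f_\Lambda\le0$ on $E$. Let $\sigma$
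be the first time at which $X$ enters the closed set $\{N\le m\}$. By optional
stopping,
\[
\mathbb P\bigl(\sigma\le t,\ N_\Lambda(X_t)>m\bigr)
=\mathbb E\int_{\sigma\wedge t}^t\bL f_\Lambda(X_s)\,ds .
\]
Letting $\Lambda\uparrow S$ gives $\mathbb P(\sigma\le t,\ N(X_t)>m)=0$. Taking
$t$ rational and using right continuity, we see that $X$ almost surely stays in
$\{N\le m\}$ after $\sigma$. As $m$ is arbitrary, (b) follows.

Suppose now that $N(X_0)=\infty$, and let $h=1/(3+N_\Lambda)$. A transition lowers
$N_\Lambda$ by at most two, and so raises $h$ by at most $2h/(1+N_\Lambda)$. The
transitions that lower $N_\Lambda$ have total rate at most $2KN_\Lambda$. Hence
$\bL h\le4Kh$, and $e^{-4Kt}h(X_t)$ is a supermartingale. The maximal inequality
gives
\[
\mathbb P\Bigl(\inf_{s\le t}N(X_s)\le m\Bigr)
\le\frac{(3+m)\,e^{4Kt}}{3+N_\Lambda(X_0)},
\]
which tends to $0$ as $\Lambda\uparrow S$. So $N$ stays infinite, and (b) holds in
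this case too.
\end{proof}

\end{document}
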